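# Stability and mixing of Hawkes processes with inhibition: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the stability of multivariate nonlinear Hawkes processes with signed integrable kernels: a deterministic convolution equation must have no nonzero bounded solution on $(-\infty,0]$. This condition is always equivalent to a linear bound on the response to external input. For rates bounded below and kernels with a logarithmic moment, it is also equivalent to the existence of a stationary version with Poisson-type exponential moments. Throughout the stability region we prove uniqueness and β-mixing, at rates governed by the tail of the kernel. Under the classical contraction condition we obtain the optimal β-mixing rate for every integrable power-law tail. The mixing results transfer to diffusions with Hawkes-driven jumps.

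## 1. Introduction

### 1.1 The model

Let $h=(h_{ij})$ be an integrable function from $(0,\infty)$ to the real $M\times M$ matrices. Negative entries model inhibition. The rate functions $f_i:\mathbb R\to[0,\infty)$ are continuous, and we assume throughout that the limits $a_i^\pm=\lim_{u\to\pm\infty}f_i(u)/|u|$ exist and are finite. Put
$$\varphi_i(u)=a_i^+u_++a_i^-u_-,\qquad L_\varphi=\max_{i,\pm}a_i^\pm .$$
The usual rates $(\mu+u)_+$, $\mu+u_+$ and $\log(1+e^{\mu+u})$ all have $\varphi_i(u)=u_+$.

The maps $f$ and $\varphi$ act coordinatewise. We write $|\cdot|$ for the sum of the absolute values of the entries of a vector or matrix. For every $\delta>0$,
$$|f(u)-\varphi(u)|\le\delta|u|+C_\delta. \tag{1}$$

For a locally integrable *input* $g:[0,\infty)\to\mathbb R^M$, let $P_g$ be the law of the point process $N=(N_1,\dots,N_M)$ on $(0,\infty)$, without simultaneous points, with intensity
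$$\lambda(t)=f\big(g(t)+h*N(t)\big),\qquad h*N(t)=\int_{s<t}h(t-s)\,N(ds).$$
This law exists and is unique [12]. The linear growth of $f$ and Gronwall's lemma give finite means on bounded intervals. We write $N(I)$ for the total number of points in $I$.

A *history* $\xi$ is a configuration on $(-\infty,0]$. It produces the input $g_\xi(t)=\int h(t-s)\,\xi(ds)$. A *stationary version* is a stationary point process on $\mathbb R$, with finite mean and no simultaneous points, whose intensity is $f(h*N)$. Given its history $\xi$, its future has law $P_{g_\xi}$.

Total variation distance is denoted by $\|\cdot\|$, and $\|\cdot\|_{>t}$ is the same distance for restrictions to $(t,\infty)$. The mixing coefficient $\beta(t)$ of a stationary process is the distance between the joint law of its restrictions to $(-\infty,0]$ and $(t,\infty)$ and the product of their laws. The constants $c,C>0$ may change from line to line.

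### 1.2 Previous results

For linear processes with $h\ge0$ and positive baselines, a stationary version exists exactly when $\int h$ has spectral radius less than one (see [11]). For $L_i$-Lipschitz rates, Brémaud and Massoulié [3] proved stability under the spectral radius condition
$$\rho\big((L_i\|h_{ij}\|_1)_{i,j}\big)<1, \tag{BM}$$
with convergence in variation when $\int t|h(t)|\,dt<\infty$. Dion, Lemler and Löcherbach [8] proved exponential β-mixing of Hawkes-driven diffusions under (BM), for exponential kernels.

Condition (BM) counts inhibition as if it were excitation. For rectified linear rates and compactly supported kernels, $|h|$ can be replaced by $h_+$ [5, 17], which ignores inhibition. Raad and Löcherbach [15] found a sufficient condition that exploits inhibition, for two populations with exponential kernels. Costa, Maillard and Muraro [6] almost completely classified a discrete-time model with memory two, and they describe a general necessary and sufficient condition as an open question.

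Recently, Baeumer and Kresin [1] studied $h(t)=We^{-t}$ with $f_i(u)=(1+u)_+$. They proved that the existence of an invariant law is undecidable. They also showed, by the fluid-limit method (cf. [7]), that global attractivity of $z'=-z+(Wz)_+$ yields an invariant law with finite second moment. They claim no general converse and do not treat uniqueness or convergence.

For kernels of order $t^{-1-\gamma}$, the best mixing bounds we know of concern linear processes [2, 4]. They require $\gamma>1$ and give α-mixing at rate $t^{1-\gamma+o(1)}$.

### 1.3 New results

Our criterion is a Liouville property.

> **(L)** The only $x\in L^\infty((-\infty,0];\mathbb R^M)$ satisfying $x(t)=\varphi\big(\int_0^\infty h(s)x(t-s)\,ds\big)$ for a.e. $t\le0$ is $x=0$.

We call bounded solutions of this equation *ancient solutions*.

**Theorem 1 (exact stability criterion).** *For every integrable $h$, condition (L) is equivalent to each of the following.*

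- **(G)** *There is $C$ such that $E_gN(0,T]\le C\big(T+\int_0^T|g|\big)$ for all inputs $g$ and all $T\ge1$.*
- **(E)** *There are $\theta,C>0$ such that $\log E_ge^{\theta N(s,t]}\le C\big(1+t-s+\int_0^t|g|\big)$ for all $g$ and all $0\le s<t$.*

*These conditions imply the next two.*

- **(E₀)** *For some $\theta>0$, $\log E_0e^{\theta N(0,T]}=O(T)$ as $T\to\infty$.*
- **(S)** *There is a stationary version with $\log Ee^{\theta N(0,T]}=O(T)$ for some $\theta>0$.*

*All five conditions are equivalent if*
$$\min_i\inf f_i>0\quad\text{and}\quad\int_0^\infty|h(t)|\log\big(e+t+|h(t)|\big)\,dt<\infty. \tag{2}$$

Taking suprema shows that (BM) implies (L). So does $\rho(\int h_+)<1$ when $\varphi(u)=u_+$. The next theorem reaches far beyond these conditions. Write $\hat h(s)=\int_0^\infty e^{-st}h(t)\,dt$. A *mode* is an ancient solution $e^{st}v$ with $s\ge0$ and $v\neq0$; equivalently, $v=\varphi(\hat h(s)v)$.

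**Theorem 2 (explicit criteria).** *Let $\varphi(u)=u_+$.*

1. *(L) holds if, for some positive diagonal matrix $D$, the Hermitian part of $D(I-\hat h(i\omega))$ is positive definite for all real $\omega$.*
2. *Let $M=1$, and let $h$ be absolutely continuous on $[0,\infty)$ with $h'+\alpha h\le0$ for some $\alpha>0$. Then (L) holds if and only if $\hat h(s)<1$ for all real $s\ge0$.*
3. *Let $h_{ij}(t)=\alpha_iW_{ij}e^{-\alpha_it}$ with $\alpha_i>0$ and $W$ symmetric. Then (L) holds if and only if $v\cdot Wv<v\cdot v$ for all nonzero $v\ge0$.*
4. *Let $h$ have the same form, with $M=2$ and $W$ arbitrary. Then (L) holds if and only if there is no mode. If $W_{21}>0$ and $W_{12},W_{22}\le0$, this means that $\operatorname{diag}(\alpha)(W-I)$ has no real eigenvalue in $[0,\infty)$.*

Part 2 covers fast excitation with power-law adaptation: $h(t)=ae^{-\alpha t}-b(1+t)^{-p}$ with $b\ge0$ and $1<p\le\alpha$. Part 4 gives the exact region where (S) holds in the model of [15]. That paper required non-real eigenvalues with negative real part.

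**Theorem 3 (mixing in the whole stability region).** *Assume (L), let the $f_i$ be Lipschitz, and assume one of the following.*

- (a) *$|h(t)|\le Ce^{-\alpha t}$ with $\alpha>0$. Put $\varepsilon(t)=e^{-ct}$.*
- (b) *$|h(t)|\le C(1+t)^{-1-\gamma}$ with $\gamma>1$. Put $\varepsilon(t)=(1+t)^{1-\gamma}$.*
- (c) *The same bound holds with $\gamma>1/2$, and the $\sqrt{f_i}$ are Lipschitz. Put $\varepsilon(t)=(1+t)^{1/2-\gamma}$.*

*Then there is exactly one stationary version $P^*$, and $\beta(t)\le C\varepsilon(t)$. For every history with $\xi(-k,0]=O(k)$ we have $\|P_{g_\xi}-P^*\|_{>t}\le C\varepsilon(t)$, with constants depending on $\xi$.*

The function $\sqrt{f_i}$ is Lipschitz for the softplus rate, and for every Lipschitz rate bounded away from zero.

**Theorem 4 (long memory).** *Assume (BM), let the $\sqrt{f_i}$ be Lipschitz, and let $\int(1+t)|h(t)|^2dt<\infty$. Then $\beta(t)\to0$. If $|h(t)|\le C(1+t)^{-1-\gamma}$ for some $\gamma>0$, then $\beta(t)=O(t^{-\gamma})$.*

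*For the linear process with $M=1$, $f(u)=\mu+u_+$, $\mu>0$, $\int h<1$ and $h(t)\asymp(1+t)^{-1-\gamma}$, we have for large $t$*
$$\beta(t)\ge ct^{-\gamma},\qquad\|P_0-P^*\|_{>t}\ge c\min(1,t^{1/2-\gamma}). \tag{3}$$

The integral condition holds whenever $|h|$ has a bounded, nonincreasing, integrable majorant, however slowly it decays. By (3), the rate in Theorem 4 is optimal. So are the rate of convergence to equilibrium in Theorem 3(c) and its threshold $\gamma>1/2$.

Finally, consider the model of [8]:
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t+a(X_{t-})\sum_iN_i(dt),$$
where the Brownian motion $B$ is independent of $N$. Let $b,\sigma$ be Lipschitz, with $0<\inf\sigma^2\le\sup\sigma^2<\infty$, and let $a$ be measurable. Assume that for some $\nu\in[0,1)$,
$$xb(x)\le C-cx^2,\qquad|x+a(x)|\le|x|+C(1+|x|)^\nu .$$
A *stationary solution* is a stationary pair $(X,N)$ such that, given $N$, the process $X$ is Markov with these dynamics. The authors of [8] noted the absence of a general principle transferring ergodicity from $N$ to $X$. The next theorem supplies one.

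**Theorem 5 (transfer to diffusions).** *Let $N$ be any stationary simple point process with $\log Ee^{\theta N(0,T]}=O(T)$ for some $\theta>0$. There is a stationary solution, unique in law, and*
$$\beta_{(X,N)}(2t)\le\beta_N(t)+Ce^{-ct}.$$
*In particular, the β-mixing upper bounds of Theorems 3 and 4 hold for $(X,N)$.*

**Scope.** Theorem 1 does not characterize the bare existence of a stationary version, which is not determined by $(h,\varphi)$. For example, take $h(t)=e^{-t}$. The rate $1+u_+$ admits no stationary version, while $1+u_+-\sqrt{u_+}$ admits one, with Lyapunov function $u^2$ (cf. [19, §5.3]).

Also, (L) cannot in general be replaced by a computable test. For $h(t)=We^{-t}$ and $\varphi(u)=u_+$, it is equivalent to the global attractivity shown to be undecidable in [1, Theorem 2.8]. Indeed, attractivity of this homogeneous flow gives uniform exponential decay and hence (L), and the converse follows from Proposition 6 below.

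## 2. A nonlinear Wiener lemma

Call the intervals $(n-1,n]$, $n\in\mathbb Z$, *cells*. Define
$$\langle x\rangle_n=\int_{n-1}^n|x|,\qquad\mathcal Rx=x-\varphi(h*x),\qquad\eta(K)=\int_0^\infty|h(s)|\min(1,s/K)\,ds .$$
Then $\eta(K)\to0$ as $K\to\infty$. If $\chi:\mathbb R\to[0,1]$ is $1/K$-Lipschitz, then
$$\big|\chi(t)\,(h*x)(t)-h*(\chi x)(t)\big|\le\int_0^\infty|h(s)|\min(1,s/K)\,|x(t-s)|\,ds. \tag{4}$$

We use the following fact twice. Let $X,Y$ be nonnegative sequences vanishing for $n\le0$, and let $v=(v_k)_{k\ge0}$ be nonnegative with $\|v\|_1\le1/2$. By iteration,
$$X\le Y+v*X\quad\Longrightarrow\quad X\le\sum_{j\ge0}v^{*j}*Y. \tag{5}$$

**Proposition 6.** *Assume (L). There is a summable sequence $w_k\ge0$ such that every locally integrable $x$ vanishing on $(-\infty,0)$ satisfies*
$$\langle x\rangle_n\le\sum_{k\ge0}w_k\langle\mathcal Rx\rangle_{n-k}\qquad\text{for all }n.$$

The bound is linear and $w$ does not depend on $x$, so we will be able to take expectations in it. The second step of the proof adapts Sjöstrand's commutator proof of Wiener's lemma [16], with positive homogeneity in place of linearity.

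*Proof. Step 1: a uniform estimate.* For functions on $(-\infty,0]$, put $\|x\|_S=\sup_{n\le0}\langle x\rangle_n$. A unit interval meets at most two cells, so $\|k*x\|_S\le2\|k\|_1\|x\|_S$. We claim that
$$\|x\|_S\le C_0\|\mathcal Rx\|_S\qquad\text{whenever }\|x\|_S<\infty. \tag{6}$$

Suppose not. After integer translations, we find $x_j$ with $\|x_j\|_S\le1$, $\langle x_j\rangle_0\ge1/2$ and $\|\mathcal Rx_j\|_S\to0$.

The sequence $h*x_j$ is relatively compact in $L^1[-R,0]$ for every $R$. For $h\in C_c(0,\infty)$ this follows from the Arzelà–Ascoli theorem, and the general case follows by approximating $h$ in $L^1$. Hence a subsequence of $x_j=\varphi(h*x_j)+\mathcal Rx_j$ converges in every $L^1[-R,0]$ to some $x$. We have $\|x\|_S\le1$ and $\langle x\rangle_0\ge1/2$. Truncating the tail of $h$ shows that $h*x_j\to h*x$ locally in $L^1$, so $x=\varphi(h*x)$.

To see that $x$ is bounded, write $L_\varphi|h|=k_1+k_2$ with $k_1,k_2\ge0$, where $k_1$ is bounded with bounded support and $\|k_2\|_1\le1/2$. Then $|x|\le C+k_2*|x|$, and so $|x|\le2C+k_2^{*j}*|x|$. The last term tends to zero in $\|\cdot\|_S$. Thus $x$ is a nonzero ancient solution, contradicting (L). This proves (6).

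*Step 2: localization.* Fix an integer $K$, and let $X_n=\max_{n-K<j\le n}\langle x\rangle_j$. Let $\chi$ be $0$ up to time $n-2K$, be $1$ from time $n-K$ on, and be linear in between. By homogeneity,
$$\mathcal R(\chi x)=\chi\,\mathcal Rx+\varphi\big(\chi\,(h*x)\big)-\varphi\big(h*(\chi x)\big),$$
and this function vanishes before $n-2K$.

Let $\eta_k$ be the contribution of $s\in[kK,(k+1)K)$ to $\eta(K)$. For such $s$, and for $n-2K<j\le n$, the interval $(j-1-s,j-s]$ lies in $(n-(k+3)K,\,n-kK]$. Applying (6) to $\chi x$ on $(-\infty,n]$ and using (4) gives
$$X_n\le C_0\sum_{j=0}^{2K-1}\langle\mathcal Rx\rangle_{n-j}+2C_0L_\varphi\sum_{k\ge0}\eta_k\sum_{l=0}^2X_{n-(k+l)K}.$$
The last term is a convolution of $X$ with a sequence of total mass $6C_0L_\varphi\eta(K)$. Choose $K$ so that this mass is at most $1/2$, and apply (5). ∎

When (L) fails, a small input can sustain a large response.

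**Lemma 7.** *Suppose (L) fails, and let $p\in\{1,2\}$. For every $T\ge2$ there are bounded functions $y\ge0$ and $g$ on $[0,T]$, extended by zero to negative times, with*
$$y=\varphi(g+h*y),\qquad\|g\|_p\le4\eta(T/2)\|y\|_p,\qquad0<\|y\|_\infty\le C\|y\|_p,$$
*where $C$ does not depend on $T$.*

*Proof.* Let $x$ be a nonzero ancient solution, let $K=T/2$, and put $S_K=\sup_{t\le0}\|x\|_{L^p(t-K,t)}$. Then $S_K\ge S_1>0$. Translate and restrict $x$ so that it is defined on $(-\infty,T]$ and $\|x\|_{L^p(K,T)}\ge S_K/2$. Put
$$\chi(t)=\min(1,t_+/K),\qquad y=\chi x,\qquad g=\chi\,(h*x)-h*y.$$
The equation for $y$ holds by homogeneity. We have $\|y\|_p\ge S_K/2$ and $\|y\|_\infty\le\|x\|_\infty$. By (4) and Minkowski's inequality, $\|g\|_p\le2\eta(K)S_K$. ∎

## 3. Proof of Theorem 1

**Lemma 8.** *Let a point process $N$ on $(0,T]$ have intensity $q$, and suppose that $m(t)=E|q(t)|$ is integrable. For all $\delta,B>0$ and a.e. $t$,*
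$$E|h*N(t)-h*q(t)|\le MB/\delta+k_{\delta,B}*m(t),\qquad k_{\delta,B}=\delta|h|+2|h|\mathbf 1_{\{|h|>B\}}.$$

*Proof.* By the martingale isometry and the Cauchy–Schwarz inequality, the part $h\mathbf 1_{\{|h|\le B\}}$ contributes at most
$$\big(MB\,|h|*m(t)\big)^{1/2}\le MB/\delta+\delta\,|h|*m(t).$$
The remaining part is bounded by the triangle inequality. ∎

We also use the standard inequality for relative entropy $\mathcal H$:
$$E_QY\le\mathcal H(Q|P)+\log E_Pe^Y. \tag{7}$$

### 3.1 (L) implies (E)

We may set $g=0$ after time $t$. It therefore suffices to prove
$$\log E_ge^{\theta N(I)}\le C\Big(|I|+\int_0^T|g|\Big)$$
when $T$ is an integer and $I\subset(0,T]$ is a union of cells.

Let $F=\min(N(I),l)$ for some $l\in\mathbb N$. On configurations in $(0,T]$, define the probability measure $dQ=Z^{-1}e^{\theta F}dP_g$. Then
$$\mathcal H:=\mathcal H(Q|P_g)=\theta E_QF-\log Z.$$
By Girsanov's theorem [12], $N$ has an intensity $q$ under $Q$. The density is bounded, so $m(t)=E_Q|q(t)|$ is integrable. Keep the notation $u=g+h*N$ and $\lambda=f(u)$.

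*Entropy controls $q-\lambda$.* For $\delta\in(0,1]$ and $1\le n\le T$, let
$$d_n=\big(E_Q\langle q-\lambda\rangle_n-\delta E_Q\langle\lambda\rangle_n\big)_+.$$
Let $\psi_i=\delta\operatorname{sign}(q_i-\lambda_i)$ on the cells where $d_n>0$, and $\psi_i=0$ elsewhere. Put
$$Y=\sum_i\Big(\int\psi_i\,dN_i-\int(e^{\psi_i}-1)\lambda_i\,dt\Big).$$
The exponential supermartingale gives $E_ge^Y\le1$. Since $e^z-1\le z+\delta^2$ for $|z|\le\delta$, we have $E_QY\ge\delta\sum_nd_n$. Thus (7) yields
$$\sum_nd_n\le\mathcal H/\delta. \tag{8}$$

*The intensity $q$ nearly solves the deterministic equation.* We have
$$|\mathcal Rq|\le|q-\lambda|+|f(u)-\varphi(u)|+L_\varphi\big(|g|+|h*N-h*q|\big).$$
Moreover $|\lambda|\le C(1+|u|)$ and $E_Q|u|\le|g|+|h|*m$. Apply (1) and Lemma 8, with $B$ so large that $\int|h|\mathbf 1_{\{|h|>B\}}\le\delta$.

Write $m_n=\langle m\rangle_n$. For any $k\ge0$,
$$\langle k*m\rangle_n\le\sum_{j\ge0}(m_{n-j}+m_{n-j-1})\int_j^{j+1}k.$$
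It follows that, for $1\le n\le T$,
$$E_Q\langle\mathcal Rq\rangle_n\le d_n+C_\delta+C\langle g\rangle_n+\sum_{j\ge0}\kappa_jm_{n-j}.$$
Here $\kappa\ge0$ and $\|\kappa\|_1\le C_1\delta$, where $C_1$ depends only on $f$ and $h$.

*Conclusion.* Fix $\delta$ with $C_1\delta\|w\|_1\le1/2$. Apply Proposition 6 pathwise to $q$, take expectations, and use (5) with $v=w*\kappa$. Summing over the cells of $I$ and using (8), we get
$$E_QN(I)\le2\|w\|_1\Big(\mathcal H/\delta+C_\delta|I|+C\int_0^T|g|\Big).$$
None of these constants depends on $\theta$ or $l$. Choose $\theta=\delta/(2\|w\|_1)$. The entropy then cancels in $\log Z=\theta E_QF-\mathcal H$, leaving $\log Z\le C(|I|+\int_0^T|g|)$. Letting $l\to\infty$ proves (E).

Condition (E) contains (E₀), and it implies (G) by Jensen's inequality.

### 3.2 (G) implies (L)

Suppose (G) holds and (L) fails. Fix $T$, and take $y,g$ from Lemma 7 with $p=1$. Under $P_{ng}$ we have $E\int_0^T|\lambda|=O(n)$ as $n\to\infty$. By (1) and Lemma 8,
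$$\lambda=\varphi(ng+h*\lambda)+r_n,\qquad E\int_0^T|r_n|=o(n).$$
Hence $d(t)=E|\lambda(t)/n-y(t)|$ satisfies $d\le L_\varphi|h|*d+E|r_n|/n$.

Choose $s$ with $L_\varphi\int e^{-st}|h(t)|\,dt\le1/2$. Integrating the last inequality against $e^{-st}$ shows that $\int_0^Td\to0$. Therefore
$$\|y\|_1=\lim_n\frac{E_{ng}N(0,T]}n\le C\|g\|_1\le4C\eta(T/2)\|y\|_1.$$
This is impossible for large $T$.

### 3.3 (E) implies (S)

Let $N$ have law $P_0$, let $U$ be independent and uniform on $(0,T)$, and put $N^T=N(U+\cdot)$. By (E), for $T\ge1$ these processes satisfy $Ee^{\theta N^T(I)}\le e^{C(1+|I|)}$ for all intervals $I$. Their mean measures have uniformly bounded densities.

The family is therefore tight in the vague topology. Let $N^\infty$ be a limit point as $T\to\infty$. It is stationary, and it satisfies the same bounds by lower semicontinuity. It remains to show that it has no simultaneous points and has the right intensity.

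Given $\delta>0$, choose a Lipschitz $\tilde f$ with $|f(u)-\tilde f(u)|\le\delta(1+|u|)$. Then choose $\tilde h\in C_c(0,\infty)$ with $(1+\operatorname{Lip}\tilde f)\|h-\tilde h\|_1\le\delta$. For a bounded open interval $J$, uniformly in $1\le T\le\infty$,
$$E\int_J\big|f(h*N^T)-\tilde f(\tilde h*N^T)\big|\,dt\le C|J|\delta. \tag{9}$$
The approximating intensity is a vaguely continuous functional. On $J$ it is bounded by $C_\delta(1+N^T(J'))$ for some bounded interval $J'$. In particular, the processes $f(h*N^T)$ are uniformly integrable on $\Omega\times J$.

For finite $T$, the probability that $N^T$ has two points in $J$ at distance less than $r$ is at most
$$E\int_J\mathbf 1_{\{N^T(t-r,t)\ge1\}}\,|f(h*N^T(t))|\,dt.$$
This tends to zero as $r\to0$, uniformly in $T$. With points counted with multiplicity, the event is vaguely open. Hence $N^\infty$ has no simultaneous points.

Let $s\in\mathbb R$ and $\psi\in C_c(s,\infty)$. Let $Y$ be a bounded continuous functional depending only on the configuration in $(-\infty,s)$. Since $N^T$ has intensity $f(h*N^T)$ after time $-U$,
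$$E\Big[Y(N^T)\int\psi(t)\big(N^T(dt)-f(h*N^T(t))\,dt\big)\Big]=O(1/T).$$
By (9) and the exponential moments, the same expectation vanishes for $N^\infty$. By a monotone class argument, $N^\infty$ has intensity $f(h*N^\infty)$. This proves (S).

### 3.4 Under (2), each of (E₀) and (S) implies (L)

Suppose (L) fails. We show that, for all $\theta,C_1>0$,
$$\log E_{g_0}e^{\theta N(0,T]}\ge(\theta-o(1))T^2\quad\text{uniformly over inputs with }\int_0^T|g_0|\le C_1T. \tag{10}$$
This rules out (E₀). It also rules out (S). Indeed, a stationary version has $E\int_0^T|g_\xi|\le T\|h\|_1EN(0,1]$, so for suitable $C_1$ its input satisfies the constraint with probability at least $1/2$.

Take $y,g$ from Lemma 7 with $p=1$, and scale them so that $\|y\|_1=T^2$. Then $\|y\|_\infty\le CT^2$. Let $Q$ be the Poisson law on $(0,T]$ with intensity $y$, and put $u=g_0+h*N$.

By (2) and dominated convergence,
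$$\eta(K)=o(1/\log K),\qquad\int|h|\mathbf 1_{\{|h|>B\}}=o(1/\log B).$$
We have $|y-\varphi(u)|\le L_\varphi(|g|+|g_0|+|h*N-h*y|)$. Lemma 8 with $B=1/\delta=T^{1/4}$ therefore gives
$$E_Q\int_0^T|y-\varphi(u)|\,dt=o(T^2/\log T). \tag{11}$$

The likelihood ratio formula gives
$$\mathcal H(Q|P_{g_0})=E_Q\int_0^T\sum_i\ell\big(y_i,f_i(u_i)\big)\,dt,\qquad\ell(a,b)=a\log(a/b)-a+b.$$
Let $c_0=\min_i\inf f_i$. For $a\ge0$ and $b\ge c_0$,
$$\ell(a,b)\le|a-b|+(a-2b)_+\log_+(a/c_0).$$
This is clear for $a\le b$. For $a>b$ it follows from $\ell(a,b)=\int_b^a\log(s/b)\,ds$.

By the definition of $\varphi$, we have $2f_i\ge\varphi_i-C$. Together with (1), this gives, for every $\delta>0$,
$$\sum_i\ell\big(y_i,f_i(u_i)\big)\le\delta|u|+C_\delta+C\big(1+|y-\varphi(u)|\big)\log T.$$
Since $E_Q\int_0^T|u|=O(T^2)$, estimate (11) shows that $\mathcal H(Q|P_{g_0})=o(T^2)$. Now (7), with $Y=\theta N(0,T]$, gives (10). This completes the proof of Theorem 1. ∎

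## 4. Proof of Theorem 2

**Part 1.** This is a version of the circle criterion of control theory [18]. By the Riemann–Lebesgue lemma, the positivity assumption holds uniformly in $\omega$.

Suppose (L) fails. Take $y,g$ from Lemma 7 with $p=2$, and extend them by zero after $T$. Since $y=(g+h*y)_+$ on $[0,T]$, we have $y_i(y-h*y)_i=y_ig_i$. By Plancherel's theorem,
$$c\|y\|_2^2\le\int y\cdot D(y-h*y)=\int y\cdot Dg\le C\eta(T/2)\|y\|_2^2.$$
This is impossible for large $T$.

**Part 2.** If $\hat h(s)\ge1$ for some $s\ge0$, then $\hat h(s')=1$ for some $s'\ge s$, and there is a mode.

Conversely, let $x$ be a nonzero ancient solution and let $u=h*x$. The function $k=-h'-\alpha h$ is nonnegative and integrable, and
$$u'=h(0)u_+-\alpha u-k*u_+\le C|u|.$$
Thus $u$ stays nonpositive once it is nonpositive. After a translation we may assume that $u>0$ on $(-\infty,0]$.

The number $s=\sup u'/u$ is finite, and it is nonnegative because $u$ is bounded. Since $u(t-r)\ge e^{-sr}u(t)$, the equation gives
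$$s\le h(0)-\alpha-\hat k(s)=(s+\alpha)\hat h(s)-\alpha.$$
Hence $\hat h(s)\ge1$.

**Part 3.** This condition is familiar for deterministic threshold-linear networks [9]. In Parts 3 and 4, an ancient solution has the form $x=u_+$, where $u$ is bounded and
$$u'=F(u):=\operatorname{diag}(\alpha)(Wu_+-u).$$
Also $\hat h(s)=D_s^{-1}W$, where $D_s=\operatorname{diag}(1+s/\alpha_i)$.

Under the stated condition, $\mathcal E=x\cdot(I-W)x\ge c|x|^2$. By the Cauchy–Schwarz inequality, almost everywhere
$$\mathcal E'=-2\sum_{i:\,x_i>0}\alpha_i\big((I-W)x\big)_i^2\le-c\,\mathcal E.$$
Since $\mathcal E$ is bounded on $(-\infty,0]$, it vanishes, and so $x=0$.

If the condition fails, choose $s\ge0$ such that the maximum of $v\cdot(W-D_s)v$ over nonnegative unit vectors is zero. A maximizer satisfies $(W-D_s)v\le0$, with equality on its support. Thus $v=(D_s^{-1}Wv)_+$, and there is a mode.

**Part 4.** For a nonzero ancient solution, $u$ never vanishes. Its direction follows a Lipschitz flow on the circle, and this flow has the fixed point $(-1,0)$. Hence the direction converges, as $t\to-\infty$, to some $v$ with $F(v)=sv$.

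The logarithmic derivative of the Euclidean norm of $u$ tends to $s$, so boundedness forces $s\ge0$. Then $v=D_s^{-1}Wv_+$, and $e^{st}v_+$ is a mode.

Under the sign conditions, a mode must have $v_1>0$, and then $v_2>0$. It is therefore an eigenvector of $\operatorname{diag}(\alpha)(W-I)$ with eigenvalue $s$. Conversely, a real eigenvector with eigenvalue $s\ge0$ satisfies $(1+s/\alpha_2-W_{22})v_2=W_{21}v_1$. It can be chosen positive, and then it gives a mode. ∎

## 5. Proof of Theorem 3

We combine (E) with Hellinger estimates and block couplings. These two tools were used for $g$-measures in [13].

**Lemma 9.** *If the $f_i$ are Lipschitz, then $\|P_g-P_{g'}\|\le C\|g-g'\|_1$. If the $\sqrt{f_i}$ are Lipschitz, then $\|P_g-P_{g'}\|\le C\|g-g'\|_2$.*

*Proof.* Construct both processes by thinning the same Poisson measure. Until they first disagree, disagreement occurs at rate at most $C|g(t)-g'(t)|$. This proves the first bound.

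For the second, evaluate both intensities $\lambda,\lambda'$ on the same configuration in $(0,T]$. The geometric mean of the two likelihoods equals the likelihood of the nonexplosive process with intensities $\sqrt{\lambda_i\lambda_i'}$, multiplied by
$$\exp\Big(-\tfrac12\sum_i\int_0^T\big(\sqrt{\lambda_i}-\sqrt{\lambda_i'}\big)^2dt\Big)\ge e^{-C\|g-g'\|_2^2}.$$
The right side is thus a lower bound for the Hellinger affinity $\mathcal A$. Total variation is at most $\sqrt{1-\mathcal A^2}$. Let $T\to\infty$. ∎

Let $P^*$ be a stationary version satisfying (S). Take two independent histories, each either distributed according to $P^*$ or deterministic with $\xi(-k,0]=O(k)$. We will couple their continuations $N,N'$ so that
$$P\big(N\ne N'\text{ on }(t,\infty)\big)\le C\varepsilon(t). \tag{12}$$
This gives the convergence statement, and with two stationary histories it gives the bound on $\beta$. It also gives uniqueness: by the ergodic theorem, the history of any stationary version satisfies $\xi(-k,0]=O(k)$ almost surely.

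**Good times.** Let $Z$ count the points of both processes, including their histories. For $A>0$, put
$$Y_n=\sup_{k\in\mathbb N_0}\big(Z(n-k,n]-Ak\big),$$
and call $n$ *good* if $Y_n=0$.

A deterministic history of linear growth produces a bounded input. By (E), (S) and Chernoff's bound, we can therefore fix $A$ so large that, under every coupling,
$$P\big(Y_0+Z(0,t]>At/2\big)\le Ce^{-ct}.$$
We have
$$Y_n=\big(Y_{n-1}+Z(n-1,n]-A\big)_+\le Y_{n-1}+Z(n-1,n]-A\mathbf 1_{\{Y_n>0\}}.$$
Summing over $n$ gives
$$P\big(\text{more than }1+t/2\text{ integers in }[0,t]\text{ are not good}\big)\le Ce^{-ct}. \tag{13}$$

Let $\bar h$ be the decreasing majorant of $|h|$ in the hypothesis, and let $\tau(s)=\sum_{k\ge0}\bar h(s+k)$. If $n$ is good, summation by parts shows that the points up to time $n$ contribute at most $A\tau(s)$ to either input at time $n+s$.

Suppose that $n$ is good and that the processes agree on $(n,n+s]$. By Lemma 9, their conditional laws after $n+s$ are then at distance at most $C\varepsilon_0(s)$. Here $\varepsilon_0(s)=e^{-\alpha s}$ in case (a), and $\varepsilon_0=\varepsilon$ in cases (b) and (c).

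**The coupling.** Put $t_0=0$. For $k\ge1$, let $t_k=kl$ in case (a) and $t_k=2^{k-1}l$ otherwise. Choose the integer $l$ so large that $\sum_{k\ge1}C\varepsilon_0(t_k)\le1/2$.

At an integer time $n$ with no attempt in progress, proceed as follows.

- If $n$ is not good, run the processes independently for one unit of time.
- If $n$ is good, start an *attempt*. On the successive blocks $(n+t_k,n+t_{k+1}]$, couple the two conditional laws maximally. The attempt fails at the end of the first block on which the configurations differ.

Each step samples from the correct conditional laws, so this is a coupling.

On the first block of an attempt, both inputs are bounded by $A\tau(0)$. Both laws therefore give the empty configuration probability at least $2p$, for a constant $p>0$. Conditionally on the past, the duration $\Delta$ of an attempt thus satisfies
$$P(\Delta=\infty)\ge p,\qquad P(s<\Delta<\infty)\le C\varepsilon_0(s/2).$$
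For the second bound, sum the failure probabilities over the blocks with $t_{k+1}>s$, using $t_{k+1}\le2t_k$ for $k\ge1$.

Let $S$ be the total duration of the failed attempts. In case (a), choose $c$ so small that $E[e^{c\Delta};\Delta<\infty]\le1-p/2$, conditionally on the past. Then $Ee^{cS}\le\sum_{j\ge0}(1-p/2)^j<\infty$.

In cases (b) and (c), the event $S>s$ requires that, for some $j$, the $j$th attempt fails after lasting longer than $s/(2j^2)$. Hence
$$P(S>s)\le\sum_{j\ge1}(1-p)^{j-1}C\varepsilon_0\big(s/(4j^2)\big)\le C\varepsilon(s).$$

If the successful attempt has not begun by the integer time $t$, each of the first $t$ unit steps either starts at a time that is not good or belongs to a failed attempt. Outside the event in (13), this forces $S\ge t/2-1$. This proves (12). ∎

## 6. Proof of Theorem 4

Under (BM), the stationary version is a causal functional of a unit Poisson measure $\Pi$ on $\mathbb R\times\mathbb R_+\times\{1,\dots,M\}$ [3]. A point $(r,z,j)$ of $\Pi$ is accepted when $z\le\lambda_j(r)$. This version is unique [3], so it has exponential moments by Theorem 1.

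Let $k_{ij}=L_i|h_{ij}|$ and $\Psi=\sum_{n\ge1}|k^{*n}|$. By (BM), $\|k^{*n}\|_1\le C\rho_1^n$ for some $\rho_1<1$, so $\Psi$ is integrable. For two processes with inputs $g,g'$ driven by the same Poisson measure, iterating the Lipschitz bound gives
$$E|\lambda-\lambda'|\le C\big(|g-g'|+\Psi*|g-g'|\big). \tag{14}$$

We use the covariance identity of Last and Penrose [14]. For square-integrable functionals $F,G$ of $\Pi$,
$$\operatorname{Cov}(F,G)=E\sum_j\iint E[D_{r,z,j}F\mid\mathcal F_r]\;E[D_{r,z,j}G\mid\mathcal F_r]\,dz\,dr. \tag{15}$$
Here $D_{r,z,j}$ is the change caused by adding the point $(r,z,j)$, and $\mathcal F_r$ is generated by the points before time $r$.

Take $F=\int\psi\,dN_i$, with $\psi$ bounded and compactly supported. An accepted extra point acts as an additional input given by a column of $h$. Hence (14) yields
$$\big|E[D_{r,z,j}F\mid\mathcal F_r]\big|\le\mathbf 1_{\{z\le\lambda_j(r)\}}\Big(|\psi(r)|+C\int|\psi(r+s)|\,(|h|+\Psi*|h|)(s)\,ds\Big).$$
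By (15) and Young's inequality,
$$\operatorname{Var}\int\psi\,dN_i\le C\|\psi\|_2^2. \tag{16}$$
Fatou's lemma extends this to all $\psi\in L^1\cap L^2$.

**Upper bound.** Put $v(s)=(\int_s^\infty|h|^2)^{1/2}$. By hypothesis, $v\in L^2$. Let $\xi,\xi'$ be independent stationary histories. Their inputs have equal means, so (16) gives
$$E|g_\xi(s)-g_{\xi'}(s)|^2\le Cv(s)^2.$$

Continue both histories on $(0,t]$ with a common Poisson measure. By (14), disagreements occur at mean rate at most $C\tilde v$, where $\tilde v=v+\Psi*v\in L^2$. The two inputs after time $t$ differ in $L^2$ by at most
$$\|g_\xi-g_{\xi'}\|_{L^2(t,\infty)}+\int_{(0,t]}v(t-r)\,|N-N'|(dr).$$
Applying Lemma 9 conditionally at time $t$, we obtain
$$\beta(t)\le C\|v\|_{L^2(t,\infty)}+C\,v*\tilde v(t)\le C\|v\|_{L^2(t/4,\infty)}+C\int_{t/4}^\infty\Psi.$$
For the second inequality, split each convolution according to which of its two arguments is larger, and use the Cauchy–Schwarz and Young inequalities.

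The right side tends to zero. Under the power-law bound its first term is $O(t^{-\gamma})$. So is the second: in an $n$-fold convolution beyond time $t$, one of the $n$ arguments exceeds $t/n$, and therefore
$$\int_t^\infty\Psi\le C\sum_nn\rho_1^n(t/n)^{-\gamma}\le Ct^{-\gamma}.$$

**Lower bounds.** For the linear process we use the cluster representation [11]. Let $U$ and $U'$ be the centred counts in $(-t,0]$ and $(t,2t]$, divided by $\sqrt t$. By (16), there is $R$ independent of $t$ such that each exceeds $R$ in absolute value with probability at most $1/4$. Put $F=\arctan U$ and $G=\arctan U'$.

An accepted extra point adds a cluster independent of $N$, so the integrand in (15) is nonnegative. A point with $r\in(-t,0)$ and $z\le\mu$ is always accepted, and it has a child in $(t,2t]$ with probability at least $ct^{-\gamma}$. For such points the integrand is at least
$$ct^{-1-\gamma}\,P(|U|\le R\mid\mathcal F_r)\,P(|U'|\le R\mid\mathcal F_r).$$
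The product of these two probabilities has mean at least $1/2$. Hence $ct^{-\gamma}\le\operatorname{Cov}(F,G)\le C\beta(t)$, which is the first bound in (3).

For the second, write the stationary count in $(t,2t]$ as $J_0+J_1$, where $J_1$ counts the descendants of points before time $0$. The two terms are independent, and $J_0$ has the law of the count under $P_0$. In particular, $\operatorname{Var}J_0\le Ct$. Testing with the function $n\mapsto\arctan((n-EJ_0)/\sqrt t)$ gives
$$\|P_0-P^*\|_{>t}\ge c\,E\min(1,J_1/\sqrt t).$$

Let $\gamma'=\max(\gamma,1/2)$. Counting only children of points in $(-t,0]$, we see that $J_1$ stochastically dominates a mixed Poisson variable $J$ with parameter $c_1t^{-\gamma'}N(-t,0]$. For small $c_1$ and large $t$, we have $EJ^2\le\frac12\sqrt t\,EJ$. Since $\min(1,x)\ge x-x^2$, it follows that $E\min(1,J/\sqrt t)\ge ct^{1/2-\gamma'}$. ∎

## 7. Proof of Theorem 5

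Let $V(x)=(1+x^2)^{(1-\nu)/2}$, and let $(S_t)$ be the semigroup of the diffusion without jumps. Itô's formula and the mean value theorem give constants $\kappa,K>0$ with
$$S_tV\le e^{-\kappa t}V+K,\qquad V(x+a(x))\le V(x)+K. \tag{17}$$
For all $\delta,R>0$ there is $p>0$ such that
$$\|S_\delta(x,\cdot)-S_\delta(x',\cdot)\|\le1-p\quad\text{if }V(x)+V(x')\le R. \tag{18}$$
Indeed, by ellipticity and the comparison theorem, two independent copies started in a compact interval meet before time $\delta$ with probability bounded below.

Fix $A$ so large that $P(N(0,t]>At/2)\le Ce^{-ct}$. Let $\mathcal K_{s,t}$ be the transition kernel of $X$ given $N$.

**Contraction given $N$.** Following [10], for $\vartheta>0$ we use the transport distance $\mathcal W$ with cost
$$\mathbf 1_{\{x\ne x'\}}\big(1+\vartheta V(x)+\vartheta V(x')\big).$$
It is a weighted total variation distance, complete on the laws that integrate $V$. By (17), a jump or a stretch of diffusion increases $\mathcal W$ by a factor of at most $1+2\vartheta K$.

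Put $\delta=1/(2A)$, $r=e^{-\kappa\delta}$ and $R=10K/(1-r)$. Consider a stretch of length $\delta$ without jumps.

- If $V(x)+V(x')>R$, then by (17) the factor is at most $1-8\vartheta K/(1+\vartheta R)$.
- Otherwise, by (17) and (18), it is at most $\max(1-p+2\vartheta K,\,r)$.

For small $\vartheta$, both bounds are at most $1-7\vartheta K$.

An interval of length $T$ with at most $AT$ jumps contains at least $AT-1$ disjoint such stretches. They can be chosen so that the rest consists of at most $3AT+1$ jumps and stretches of diffusion. Multiplying the factors gives
$$\mathcal W(\mu\mathcal K_{s,t},\mu'\mathcal K_{s,t})\le Ce^{-c(t-s)}\,\mathcal W(\mu,\mu')\quad\text{if }N(s,t]\le A(t-s). \tag{19}$$

**Existence.** By the Borel–Cantelli lemma, almost surely the condition in (19) holds for every $t$ and all sufficiently negative $s$. By (17),
$$\mathcal K_{s,t}V(0)\le C+C\int_{(s,t]}e^{-\kappa(t-u)}N(du). \tag{20}$$
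For such $s$, and for $s'\in[s-1,s]$, it follows that
$$\mathcal W\big(\mathcal K_{s',t}(0,\cdot),\mathcal K_{s,t}(0,\cdot)\big)\le Ce^{-c(t-s)}\big(1+N(s-1,s]\big).$$
So $\mathcal K_{s,t}(0,\cdot)$ converges, as $s\to-\infty$, to a law $\pi_t$. This law depends only on $N$ up to time $t$, is covariant under shifts, and satisfies $\pi_s\mathcal K_{s,t}=\pi_t$. These laws define a stationary solution. By (20) and Fatou's lemma, $EV(X_t)<\infty$.

**Uniqueness.** For any stationary solution, the mean total variation distance between the conditional law of $X_t$ given $N$ and $\mathcal K_{s,t}(0,\cdot)$ is at most
$$P\big(N(s,t]>A(t-s)\big)+E\min\big(1,Ce^{-c(t-s)}V(X_0)\big).$$
This tends to zero as $s\to-\infty$. The conditional law is therefore $\pi_t$.

**Mixing.** Let $\tilde X$ start from $0$ at time $t$, driven by $N$ and by a new Brownian motion. Condition on $N$ and on $X$ up to time $0$. By (19), the conditional laws of $X_{2t}$ and $\tilde X_{2t}$ are at mean total variation distance at most
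$$P(N(t,2t]>At)+Ce^{-ct}EV(X_t)\le Ce^{-ct}.$$
Replacing $X$ by $\tilde X$ after time $2t$ therefore changes the joint law of past and future by at most $Ce^{-ct}$.

After this replacement, the past and the future arise from $N|_{(-\infty,0]}$ and $N|_{(t,\infty)}$ by independent randomizations. Their joint law is thus within $\beta_N(t)$ of the product of their laws. Hence $\beta_{(X,N)}(2t)\le\beta_N(t)+Ce^{-ct}$. ∎
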